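\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\Sing}{Sing}

\title[Algebraic approximation in algebraic codimension 1]
{A short proof of algebraic approximation for compact K\"ahler manifolds of algebraic codimension 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

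\begin{abstract}
We give a short proof of Lin's theorem that a compact K\"ahler manifold $X$ with $a(X)=\dim X-1$ can be approximated by projective manifolds. The deformation is written down on $X$ itself, and it can be chosen trivial near any given Moishezon subset.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Kodaira problem}

A deformation $\cX\to\Delta$ of a compact K\"ahler manifold $X$ is called an \emph{algebraic approximation} if its fiber $X_t$ is projective for a dense set of $t\in\Delta$. The Kodaira problem is the question of which $X$ have one. All K\"ahler surfaces~\cite{Kod} and threefolds~\cite{Lin3} do, whereas Voisin~\cite{Voi} found counterexamples in every dimension $\ge4$.

Write $a(X)$ for the algebraic dimension of $X$. A compact K\"ahler manifold is projective exactly when $a(X)=\dim X$~\cite{Moi}. The next case was settled by H.-Y.~Lin.

\begin{thm}[{Lin~\cite[Theorem 1.1]{Lin}}]\label{thm-Lin}
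If $X$ is a compact K\"ahler manifold and $a(X)=\dim X-1$, then $X$ has an algebraic approximation.
\end{thm}

The purpose of this text is to give a short proof of this theorem. With no additional work, the argument yields a more precise statement.

\begin{thm}[Refinement of Theorem~\ref{thm-Lin}]\label{thm-main}
Let $X$ be a compact K\"ahler manifold with $a(X)\ge\dim X-1$, and let $M\subset X$ be a Moishezon analytic subset, possibly empty. Then $X$ has an algebraic approximation, parameterized by a ball, which is trivial on a neighborhood of $M$.
\end{thm}

This includes the formulation~\cite[Theorem 1.2]{Lin}, in which $X$ is assumed bimeromorphic to an elliptic fibration with projective base. The condition on $M$ is necessary, since $M$ embeds in every fiber of such a deformation.

\subsection{Earlier work}

Kodaira~\cite{Kod} deformed an elliptic surface by regluing it with translations along the fibers. Claudon~\cite{Cla} applied this method to smooth families of tori. Claudon, H\"oring and Lin~\cite{CHL} combined it with Nakayama's theory of Weierstra{\ss} models to prove Theorem~\ref{thm-Lin} for some bimeromorphic model of $X$.

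To our knowledge, the only previous proof for $X$ itself is that of~\cite{Lin}. It passes to a Galois cover of the base and builds an equivariant model which is finite over a twisted Weierstra{\ss} fibration. Mixed Hodge theory and the cotangent complex then show that certain deformations of this model preserve the formal completion along the modified locus. Finally, the Ancona--Tomassini--Bingener theorem on formal modifications and Ran's stability theorem carry these deformations back to $X$.

We keep Kodaira's idea of regluing. We also keep two ideas of Lin: the locus to be preserved should be algebraic~\cite[Lemma 5.2]{Lin}, and the parameter space should be the $(0,2)$-part of the kernel of a morphism to a polarized Hodge structure~\cite[\S4.2]{Lin}. Regluing by flows of vertical vector fields, and its description as a change of complex structure on a fixed manifold, are familiar for Lagrangian fibrations~\cite{Ver,AR}. Such flows are also used by Hacon and Wang~\cite[Theorem 1.4]{HW}, who approximate fibrations over a projective base on which a multiple of the canonical bundle comes from the base. Theorem~\ref{thm-Lin} makes no such minimality assumption.

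The proof given here never deforms a model other than $X$, and it uses none of the tools from~\cite{Lin} just listed. Besides resolution of singularities and classical Hodge theory, it relies on the Newlander--Nirenberg theorem, the stability of the K\"ahler condition, and the general facts stated in Section~\ref{sec-prelim}. We now outline it.

\subsection{An elliptic fibration outside a Moishezon subset}

The fibers of the algebraic reduction form a family of cycles covering $X$. A subfamily whose members are reducible, singular, or not of genus one sweeps out a Moishezon subset, and a similar remark applies to members that meet each other. Thus, outside a Moishezon subset $Y\supset M$, there is a proper map $f:X\setminus Y\to B^\circ$ all of whose fibers are smooth elliptic curves, possibly multiple (Proposition~\ref{pro-fib}). A closed $1$-form near a fiber determines a translation vector field on each nearby smooth fiber. A rescaling argument shows that this field extends across the multiple fibers (Lemma~\ref{lem-field}).

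\subsection{From \texorpdfstring{$2$}{2}-forms to deformations and the end of the proof}

Let $V$ be the space of antiholomorphic $2$-forms on $X$ whose pullback to $Y$ vanishes. The main observation is that each $t\in V$ is $d$-exact near every fiber of $f$, \emph{and on a whole neighborhood of $Y$}. We may therefore use this neighborhood as a single chart. The differences of local primitives of $t$ give a cocycle of vertical vector fields, and hence a new complex structure $X_t$ which agrees with the old one near $Y$. No description of $X$ along $Y$ is needed.

Suppose that $t$ is the $(0,2)$-part of a rational class $\alpha$ of degree one on the general fiber. Such $t$ are dense in $V$ (Proposition~\ref{pro-dense}). An integration along the fibers shows that $\alpha$ is a divisor class on the surfaces of $X_t$ lying over curves in the base (Proposition~\ref{pro-surf}). Campana's criterion then shows that $X_t$ is projective.

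\begin{rem}
In~\cite[Remark 1.8]{Lin}, the use of formal completions is motivated by the difficulty of finding approximations that are trivial on an actual neighborhood of the modified locus. We obtain such a neighborhood by working with constant coefficients: a class in $H^2(X,\bC)$ which vanishes on $Y$ also vanishes near $Y$.
\end{rem}

Section~\ref{sec-prelim} collects the background. The fibration and the deformation are constructed in Section~\ref{sec-fib}, the Hodge theory is in Section~\ref{sec-Hodge}, and Section~\ref{sec-proof} concludes the proof.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and terminology}

A \emph{variety} is an irreducible reduced compact complex space. Analytic subsets are closed and reduced, and \emph{general} refers to the analytic Zariski topology. A deformation $\cX\to\Delta$ of $X$ is \emph{trivial} on an open set $N\subset X$ if the inclusion of $N$ extends to a holomorphic open embedding $N\times\Delta\hookrightarrow\cX$ over $\Delta$.

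A reduced compact complex space is \emph{Moishezon} if $a(W)=\dim W$ for each of its irreducible components $W$. We use the following facts freely; see~\cite{Moi} and~\cite[\S3]{Ueno}. Products, analytic subsets and meromorphic images of Moishezon spaces are Moishezon, and so is a variety which is generically finite over a Moishezon variety. Every Moishezon variety has a desingularization which is a projective manifold. In particular, if its dimension is positive, any two of its points lie on an irreducible curve.

\subsection{Cycle spaces}\label{ssec-cycles}

The compact $1$-cycles of a complex manifold $X$ form a reduced complex space $\cC_1(X)$, and the incidence set in $\cC_1(X)\times X$ is analytic~\cite{Bar75}. The support of a cycle varies continuously for the Hausdorff distance, and its homology class is locally constant. Let $X'\to B'$ be a surjective holomorphic map of varieties whose general fiber is a curve, and let $X'\to X$ be holomorphic. Then the direct images of the general fibers define a meromorphic map $B'\dto\cC_1(X)$~\cite{Bar75,Bar80}.

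\subsection{Fibrations in curves}

The next lemma is classical.

\begin{lem}\label{lem-curves}
Let $g:W\to T$ be a surjective holomorphic map of varieties, with $T$ Moishezon and $\dim W=\dim T+1$. Then $W$ is Moishezon in each of the following cases:
\begin{enumerate}[label=\roman*)]
\item $W$ is smooth and carries a line bundle of nonzero degree on a general fiber;
\item some proper analytic subset of $W$ surjects onto $T$.
\end{enumerate}
\end{lem}

\begin{proof}
In case ii), a desingularization of $W$ contains a prime divisor surjecting onto $T$, so we are reduced to i). After a Stein factorization and modifications of $W$ and $T$, we may assume that $T$ is projective and that a general fiber is a smooth connected curve. Some positive or negative power $L$ of the given line bundle is very ample on a general fiber. The coherent sheaf $g_*L\otimes H$ is globally generated for $H$ sufficiently ample, so the sections of $L\otimes g^*H$ embed a general fiber. Together with $g$, they define a generically injective meromorphic map $W\dto T\times\bP^N$.
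\end{proof}

\subsection{Closed forms near an analytic subset}

Given finitely many analytic subsets of a compact complex manifold, there is a triangulation in which they are subcomplexes and whose open simplices are semianalytic submanifolds~\cite{Loj}. Smooth forms can be integrated over these simplices, and the class of a closed form is that of the resulting simplicial cochain~\cite{Her,BH}. We need the following standard consequence.

\begin{lem}\label{lem-exact}
Let $Y$ be an analytic subset of a compact complex manifold $X$, and let $\nu:\tilde Y\to Y$ be a desingularization. If $\kappa$ is a closed $2$-form on $X$ such that the form $\nu^*\kappa$ is zero, then $\kappa$ is exact on a neighborhood of $Y$.
\end{lem}

\begin{proof}
Every subvariety of $Y$ is the image of a subvariety of $\tilde Y$. By generic smoothness, $\kappa$ restricts to zero on its smooth locus. Triangulate $X$ so that $Y$, $\Sing Y$, $\Sing\Sing Y,\dots$ are subcomplexes. Then $\kappa$ restricts to zero on every open simplex of $Y$, so its class in $H^2(Y,\bC)$ vanishes. Being a subcomplex, $Y$ is a deformation retract of an open neighborhood, and $\kappa$ is exact there.
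\end{proof}

\subsection{Campana's criterion}

We combine~\cite[Corollaire, p.~212]{Cam} with Moishezon's theorem~\cite{Moi} in the following statement.

\begin{thm}[Campana, Moishezon]\label{thm-Campana}
A compact K\"ahler manifold is projective if two general points of it can be joined by a connected compact curve.
\end{thm}

\section{The elliptic fibration and its deformations}\label{sec-fib}

Throughout Sections~\ref{sec-fib} and~\ref{sec-Hodge}, $X$ is a compact K\"ahler manifold with $a(X)=\dim X-1$, and $M\subset X$ is a Moishezon analytic subset. Note that $\dim X\ge2$.

\subsection{The covering family of curves}

Choose an algebraic reduction of $X$~\cite[\S3]{Ueno}. It consists of a modification $X'\to X$ with $X'$ smooth, and a surjective map $X'\to B'$ with connected fibers onto a projective manifold of dimension $\dim X-1$. Let $B$ be the image of the meromorphic map $B'\dto\cC_1(X)$ of \S\ref{ssec-cycles}. It is a Moishezon variety. Denote by $C_b$ the support of the cycle $b\in B$, and consider the analytic set
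\[
\Gamma:=\{(b,x)\in B\times X\mid x\in C_b\}
\]
with its projections $p:\Gamma\to B$ and $\mu:\Gamma\to X$. The map $\mu$ is surjective, so $\dim B\ge1$. Each $C_b$ is a connected curve, being a limit of connected curves. All cycles in $B$ have the same volume for a K\"ahler form, so two of them with the same irreducible support are equal. Hence
\begin{equation}\label{eq-finite}
\text{$C_b\cap C_{b'}$ is finite if $b\ne b'$ and both curves are irreducible.}
\end{equation}

\begin{pro}\label{pro-fib}
There is an analytic subset $Z\subsetneq B$ such that:
\begin{enumerate}[label=\roman*)]
\item the analytic set $Y:=\bigcup_{b\in Z}C_b$ is Moishezon and contains $M$;
\item for $b\notin Z$, the curve $C_b$ is smooth of genus one and meets no $C_{b'}$ with $b'\ne b$;
\item over $X^\circ:=X\setminus Y$, the set $\Gamma$ is the graph of a proper holomorphic map
\[
f:X^\circ\to B^\circ:=B\setminus Z,
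\]
and $f^{-1}(b)=C_b$ as sets.
\end{enumerate}
\end{pro}

We begin with two lemmas.

\begin{lem}\label{lem-nonM}
Let $W\subset\Gamma$ be a subvariety which is not Moishezon, and let $T:=p(W)$. Then no proper analytic subset of $W$ surjects onto $T$. For general $b\in T$, the fiber $p^{-1}(b)$ is contained in $W$ and is a smooth curve of genus one.
\end{lem}

\begin{proof}
Since $T$ is Moishezon, $W\to T$ is not generically finite. So $\dim W=\dim T+1$, and $W$ is an irreducible component of $p^{-1}(T)$. The first assertion follows from Lemma~\ref{lem-curves}.ii).

Let $W'$ be the union of the other components of $p^{-1}(T)$. By the first assertion, $p^{-1}(b)$ avoids $W\cap W'$ and $\Sing W$ for general $b\in T$. As it is connected and meets $W$, it lies in $W$, and it is smooth by generic smoothness. If its genus were not one, the canonical bundle of a desingularization of $W$ would have nonzero degree on it, contrary to Lemma~\ref{lem-curves}.i).
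\end{proof}

\begin{lem}\label{lem-sat}
If $E\subset\Gamma$ is a Moishezon analytic subset, then so is $p^{-1}(p(E))$.
\end{lem}

\begin{proof}
Suppose that a component $W$ of $p^{-1}(p(E))$ is not Moishezon. For general $b\in p(W)$, the fiber $p^{-1}(b)$ meets $E$, and it lies in $W$ by Lemma~\ref{lem-nonM}. So $E\cap W$ surjects onto $p(W)$. The same lemma gives $W\subset E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-fib}]
Let $Z_0$ be the Zariski closure of the set of $b\in B$ for which $C_b$ is not smooth of genus one. By Lemma~\ref{lem-nonM}, any subvariety of $\Gamma$ whose image is an irreducible component of $Z_0$ is Moishezon. Hence $p^{-1}(Z_0)$ is Moishezon by Lemma~\ref{lem-sat}.

Next consider the analytic set
\[
R:=\{(b,b',x)\in B\times B\times X\mid x\in C_b\cap C_{b'}\},
\]
and let $R'$ be the union of those of its irreducible components which are generically finite over their image in $B\times B$. It is Moishezon. By semicontinuity of the fiber dimension, $R'$ contains every $(b,b',x)\in R$ for which $C_b\cap C_{b'}$ is finite. Put
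\[
A:=M\cup\mu(p^{-1}(Z_0))\cup\mathrm{pr}_X(R'),\qquad
Z:=p(\mu^{-1}(A))=\{b\mid C_b\cap A\neq\emptyset\}.
\]
The sets $A$ and $\mu^{-1}(A)\subset B\times A$ are Moishezon. By Lemma~\ref{lem-sat}, so are $p^{-1}(Z)$ and its image $Y$, which contains $A$. This proves i). Since $X$ is not Moishezon, $Z\ne B$.

Let $b\notin Z$. Then $C_b$ avoids $A$, so $b\notin Z_0$. Suppose that $x\in C_b\cap C_{b'}$ with $b'\neq b$. As $x\notin A$, we also have $b'\notin Z_0$. By~\eqref{eq-finite}, the point $(b,b',x)$ lies in $R'$, so $x\in A$. This contradiction proves ii).

By ii), $\mu^{-1}(X^\circ)=p^{-1}(B^\circ)$, and $\mu$ maps this reduced space properly and bijectively onto the manifold $X^\circ$. Such a map is biholomorphic, and $f:=p\circ\mu^{-1}$ satisfies iii).
\end{proof}

By generic smoothness, we can fix a nonempty Zariski open subset $B^\star$ of $B$, contained in the smooth locus of $B^\circ$, over which $f$ is a submersion. Let $F$ be the homology class of $C_b$ for $b\in B^\star$.

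\begin{rem}
In general one cannot take $B^\star=B^\circ$. Let $S$ be a $2$-dimensional torus with $a(S)=1$, and let $\tau$ be a translation of order two along its elliptic fibers. In the quotient of $S\times\bP^1$ by $(x,z)\mapsto(\tau x,-z)$, the double fibers sweep out two non-algebraic surfaces, which cannot be put into $Y$. This is why we need the extension statement below.
\end{rem}

\subsection{Vertical vector fields}

Holomorphic vector fields are regarded as fields of type $(1,0)$, and differential forms have complex coefficients.

\begin{lem}\label{lem-field}
Let $U\subset B^\circ$ be open and let $\eta$ be a closed smooth $1$-form on $f^{-1}(U)$. There is a unique holomorphic vector field $v(\eta)$ on $f^{-1}(U)$ which, for every $b\in U\cap B^\star$, is tangent to $C_b$ and satisfies
\begin{equation}\label{eq-v}
\theta\bigl(v(\eta)\bigr)=\int_{C_b}\theta\wedge\eta
\qquad\text{for all }\theta\in H^0(C_b,\Omega^1_{C_b}).
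\end{equation}
The fields $v(\eta)$ depend $\bC$-linearly on $\eta$, commute with each other, and annihilate smooth functions pulled back from $U$.
\end{lem}

\begin{proof}
Formula~\eqref{eq-v} defines a translation invariant field on $C_b$ for each $b\in U\cap B^\star$. If $\theta$ varies holomorphically with $b$, the right-hand side is a combination of the periods of $\theta$ whose coefficients, being periods of $\eta$, are locally constant. So $v(\eta)$ is holomorphic over $U\cap B^\star$, and the last assertions of the lemma hold on this dense open set. By Riemann's extension theorem, it remains to show that $v(\eta)$ is locally bounded on $f^{-1}(U)$. It suffices to prove that if $b_k\in U\cap B^\star$ converges to $b\in U$, then $\sup_{C_{b_k}}|v(\eta)|$ is bounded along a subsequence. Norms are taken for a fixed metric on $X$.

We use a rescaling in the manner of Brody~\cite{Bro}. Choose universal coverings $u_k:\bC\to C_{b_k}$ such that $|u_k'|\le1=|u_k'(0)|$, and let $\Lambda_k\subset\bC$ be their period lattices. Taking $\theta=dz$ in~\eqref{eq-v} gives
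\[
v(\eta)\circ u_k=\Bigl(\int_{\bC/\Lambda_k}dz\wedge u_k^*\eta\Bigr)\,u_k'.
\]
The curves $C_{b_k}$ stay in a compact subset of $f^{-1}(U)$, so the forms $u_k^*\eta$ are uniformly bounded. It is therefore enough to bound the area of $\bC/\Lambda_k$.

By the Arzel\`a--Ascoli theorem, we may assume that $u_k$ converges locally uniformly to a holomorphic map $u:\bC\to C_b$ with $|u'|\le1=|u'(0)|$. Since $C_b$ is smooth of genus one, $u$ lifts to a nonconstant entire function with bounded derivative. This function is affine, so $u$ is a universal covering of $C_b$.

Let $D\subset X^\circ$ be a small piece of smooth hypersurface transverse to $C_b$ at $u(0)$. The germ of $f|_D$ at this point is finite. So after shrinking $D$, there is an integer $m$ such that every fiber of $f$ meets $D$ in at most $m$ points. Let $\lambda\ne0$ be a period of $u$. Hurwitz's theorem, applied to an equation of $D$, gives for $0\le l\le m$ and large $k$ points
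\[
z_{k,l}\in u_k^{-1}(D)\qquad\text{with}\qquad\lim_{k\to\infty}z_{k,l}=l\lambda.
\]
Two of these $m+1$ points have the same image under $u_k$, so their difference lies in $\Lambda_k$. Thus, along a subsequence, elements of $\Lambda_k$ converge to a nonzero integer multiple of $\lambda$. Apply this in turn to two independent periods of $u$. Along a subsequence, $\Lambda_k$ then contains two $\bR$-independent vectors of bounded length, and the area of $\bC/\Lambda_k$ is bounded.
\end{proof}

\subsection{The family associated to antiholomorphic \texorpdfstring{$2$}{2}-forms}

Let $\nu:\tilde Y\to Y$ be the disjoint union of projective desingularizations of the components of $Y$. We identify $H^{0,2}(X)\subset H^2(X,\bC)$ with the space of antiholomorphic $2$-forms on $X$, which are closed, and set
\[
V:=\{t\in H^{0,2}(X)\mid\nu^*t=0\}.
\]
The condition is the same for classes and for forms, because $\tilde Y$ is projective.

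A $(0,2)$-form restricts to zero on any smooth curve. By Lemma~\ref{lem-exact}, applied to a basis of $V$, the set $Y$ and each fiber of $f$ have a neighborhood on which all $t\in V$ are exact. For $N\subset X$ open, the set $\{b\mid C_b\subset N\}$ is open in $B$. We can therefore cover $B$ by open sets $U_0\supset Z$ and $U_1,\dots,U_r\subset B^\circ$ such that, on the open subsets
\[
N_0:=X\setminus f^{-1}(B\setminus U_0),\qquad N_i:=f^{-1}(U_i)\quad(i\ge1)
\]
of $X$, we have $t=d\eta_i$ for smooth $1$-forms $\eta_i$ depending $\bC$-linearly on $t\in V$.

For $i\neq j$ we have $U_i\cap U_j\subset B^\circ$ and $N_i\cap N_j=f^{-1}(U_i\cap U_j)$. On this set, define the closed $1$-form and the vector field
\[
\eta_{ij}:=\eta_i-\eta_j,\qquad v_{ij}:=v(\eta_{ij}),
\]
and put $\eta_{ii}=0$ and $v_{ii}=0$. By linearity, $v_{ij}+v_{jk}=v_{ik}$.

Let $(\rho_j)$ be a smooth partition of unity on $B$ subordinate to $(U_j)$; smooth functions on $B$ are understood through local embeddings. For $j\ge1$ the function $\rho_j\circ f$ has compact support in $X^\circ$. So the $\rho_j\circ f$ extend to a smooth partition of unity on $X$, still written $(\rho_j)$, which is subordinate to $(N_j)$ and constant near $Y$. On $N_i$ we have
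\begin{equation}\label{eq-rep}
t-d\Bigl(\sum_j\rho_j\eta_j\Bigr)=d\Bigl(\sum_j\rho_j\eta_{ij}\Bigr)=\sum_jd\rho_j\wedge\eta_{ij}.
\end{equation}
We define a $(0,1)$-form $\phi_t$ on $X$ with values in $T^{1,0}_X$ by the parallel formula
\begin{equation}\label{eq-phi}
\phi_t:=\sum_j\bar\partial\rho_j\otimes v_{ij}\qquad\text{on }N_i.
\end{equation}
These expressions agree on overlaps because $\sum_j\bar\partial\rho_j=0$. The form $\phi_t$ is $\bC$-linear in $t$ and vanishes on a fixed neighborhood of $Y$.

\begin{pro}\label{pro-family}
There is a deformation $\cX\to\Delta$ of $X$ over a ball $\Delta\subset V$ centered at $0$ whose fiber $X_t$ is the differentiable manifold $X$ with the complex structure
\[
T^{0,1}_{X_t}=\{w-\phi_t(w)\mid w\in T^{0,1}_X\}.
\]
It is trivial on a neighborhood of $Y$. For every $t\in\Delta$:
\begin{enumerate}[label=\roman*)]
\item $X_t$ is K\"ahler;
\item $f$ is holomorphic on $X_t\setminus Y$, and its fibers keep their complex structure;
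\item $\Gamma$ is an analytic subset of $B\times X_t$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $(z_k)$ be local holomorphic coordinates on $N_i$ and $(t_l)$ linear coordinates on $V$. For $\Delta$ small, the fields
\[
\frac{\partial}{\partial\bar z_k}-\sum_j\frac{\partial\rho_j}{\partial\bar z_k}\,v_{ij}
\qquad\text{and}\qquad\frac{\partial}{\partial\bar t_l}
\]
span the $(0,1)$-tangent bundle of an almost complex structure on $X\times\Delta$. The $v_{ij}$ are holomorphic in $(z,t)$ and commute with each other. They annihilate all the functions $\rho_{j'}$, and hence also their derivatives $\partial\rho_{j'}/\partial\bar z_k$. So the displayed fields commute, and the structure is integrable by the Newlander--Nirenberg theorem~\cite{NN}. Call the resulting manifold $\cX$. The displayed fields annihilate the $t_l$, so $\cX\to\Delta$ is a proper holomorphic submersion. It is trivial near $Y$, where $\phi_t=0$.

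After shrinking $\Delta$, assertion i) holds because small deformations of compact K\"ahler manifolds are K\"ahler~\cite{KS}. The $v_{ij}$ annihilate functions pulled back from $B^\circ$, and $\phi_t$ vanishes on vectors tangent to the fibers of $f$. This gives ii). Finally, $\Gamma$ is the graph of $f$ over $X_t\setminus Y$, while the complex structure is unchanged near $Y$. This gives iii).
\end{proof}

\section{The Hodge theory of the family}\label{sec-Hodge}

For $\alpha\in H^2(X,\bC)$, let $\alpha^{0,2}$ be its $(0,2)$-part for the original complex structure. The parameters that will give projective manifolds are those in
\[
P:=V\cap\{\alpha^{0,2}\mid\alpha\in H^2(X,\bQ),\ \alpha\cdot F=1\}.
\]

\subsection{Density}

\begin{pro}\label{pro-dense}
The set $P$ is dense in $V$.
\end{pro}

\begin{proof}
Fix a fiber $C$ of $f$ over $B^\star$ and consider the pullback
\[
\psi:H^2(X,\bQ)\to H^2(\tilde Y,\bQ)\oplus H^2(C,\bQ).
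\]
Its kernel $K$ is a Hodge structure with $K^{0,2}=V$, and its image is a polarizable Hodge structure. The projection $\operatorname{Im}\psi\to H^2(C,\bQ)$ is surjective, since a K\"ahler class has nonzero degree on $C$. By semisimplicity of polarizable Hodge structures, it splits. So there is $\alpha_0\in H^2(X,\bQ)$ such that $\alpha_0\cdot F=1$ and $\psi(\alpha_0)$ has type $(1,1)$. In particular $\alpha_0^{0,2}\in V$, and
\[
P\supset\{\alpha_0^{0,2}+\kappa^{0,2}\mid\kappa\in K\}.
\]
The projection $K\otimes\bR\to V$ is surjective, as it sends $t+\bar t$ to $t$. Hence the image of $K$ is dense in $V$.
\end{proof}

\subsection{Divisor classes on elliptic surfaces}

\begin{pro}\label{pro-surf}
Let $t\in P\cap\Delta$. Let $T\subset B$ be an irreducible curve meeting $B^\star$, and let $T^\star$ be the smooth locus of $T\cap B^\star$. Then the closure of $S^\star:=f^{-1}(T^\star)$ in $X_t$ is a Moishezon surface.
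\end{pro}

\begin{proof}
By Proposition~\ref{pro-family}.iii), $p^{-1}(T)$ is analytic in $B\times X_t$. The closure of $p^{-1}(T^\star)\simeq S^\star$ is one of its irreducible components. Resolving the singularities of this component, we obtain a smooth compact surface $S$ which contains $S^\star\subset X_t$ as a Zariski open subset and maps holomorphically to $T$ and to $X_t$. It suffices to show that $S$ is Moishezon.

Write $t=\alpha^{0,2}$ with $\alpha\in H^2(X,\bQ)$ and $\alpha\cdot F=1$. We claim that
\begin{equation}\label{eq-orth}
\int_S\alpha\wedge\sigma=0\qquad\text{for all }\sigma\in H^0(S,\Omega^2_S).
\end{equation}
Granting this, the image of $\alpha$ in $H^2(S,\cO_S)$ vanishes by Serre duality. By the exponential sequence, a nonzero multiple of the pullback of $\alpha$ is the Chern class of a line bundle on $S$. This bundle has nonzero degree on a general fiber of $S\to T$, so $S$ is Moishezon by Lemma~\ref{lem-curves}.i).

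We now prove~\eqref{eq-orth}. Represent $\alpha-t$ by a closed form $\beta$ of type $(2,0)+(1,1)$ on $X$. Its integral over $F$ is $1$. By~\eqref{eq-rep}, the class $\alpha$ is represented by the form $\gamma$ given on $N_i$ by
\[
\gamma=\beta+\sum_jd\rho_j\wedge\eta_{ij}.
\]
As $S\setminus S^\star$ has measure zero, it is enough to show that the integral of $\gamma\wedge\sigma$ along the fibers of $S^\star\to T^\star$ vanishes.

Fix $b\in T^\star\cap U_i$ and a local coordinate $s$ on $T^\star$ at $b$, and put $C:=C_b$. Near $C$, write $\sigma=\theta\wedge ds$, where $\theta$ is a smooth $(1,0)$-form on $S$. The restriction of $\theta$ to $C$ is holomorphic. Note that $S^\star$ is also a complex submanifold of $X$. Let $w$ be a smooth lift of $\partial/\partial\bar s$ to $S^\star$, defined near $C$, which has type $(0,1)$ for the complex structure of $X$. By~\eqref{eq-phi},
\[
w_t:=w-\phi_t(w)=w-\sum_jc_jv_{ij},\qquad\text{where }c_j:=\frac{\partial\rho_j}{\partial\bar s},
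\]
is a lift of $\partial/\partial\bar s$ of type $(0,1)$ on $S$. Hence $\iota_{w_t}(\gamma\wedge\sigma)=(\iota_{w_t}\gamma)\wedge\theta\wedge ds$. The fiber integral at $b$ is therefore, up to sign,
\[
\Bigl(\int_C\theta\wedge\iota_{w_t}\gamma\Bigr)\,ds\wedge d\bar s.
\]

On $C$, the functions $c_j=d\rho_j(w_t)$ are constant and the forms $d\rho_j$ restrict to zero. So
\[
(\iota_{w_t}\gamma)|_C=(\iota_w\beta)|_C+\sum_jc_j\,(\eta_{ij}-\iota_{v_{ij}}\beta)|_C.
\]
The curve $C$ has the same complex structure in $X$ and in $X_t$. Since $\beta$ has no $(0,2)$-component, $(\iota_w\beta)|_C$ has type $(1,0)$, and its product with $\theta$ vanishes on $C$. Moreover $\theta\wedge\iota_{v_{ij}}\beta=\theta(v_{ij})\,\beta$ on $C$, where $\theta(v_{ij})$ is constant and $\int_C\beta=1$. We obtain
\[
\int_C\theta\wedge\iota_{w_t}\gamma=\sum_jc_j\Bigl(\int_C\theta\wedge\eta_{ij}-\theta(v_{ij})\Bigr),
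\]
which is zero by~\eqref{eq-v}.
\end{proof}

\section{Algebraic approximations}\label{sec-proof}

\begin{proof}[Proof of Theorems~\ref{thm-Lin} and~\ref{thm-main}]
If $a(X)=\dim X$, then $X$ is projective and the trivial deformation will do. Assume that $a(X)=\dim X-1$, and let $\cX\to\Delta$ be the deformation of Proposition~\ref{pro-family}. Its fibers are K\"ahler, and it is trivial on a neighborhood of $Y\supset M$. By Proposition~\ref{pro-dense}, it remains to prove that $X_t$ is projective for $t\in P\cap\Delta$.

The complement of $f^{-1}(B^\star)$ in $X_t$ is $\mu(p^{-1}(B\setminus B^\star))$, which is analytic by Proposition~\ref{pro-family}.iii). Let $x,x'\in f^{-1}(B^\star)$. Since $B$ is Moishezon, some irreducible curve $T\subset B$ contains $f(x)$ and $f(x')$. As $f$ is open over $B^\star$, both $x$ and $x'$ lie in the closure of $f^{-1}(T^\star)$. By Proposition~\ref{pro-surf}, this closure is a Moishezon surface in $X_t$, so it contains an irreducible compact curve through $x$ and $x'$. Theorem~\ref{thm-Campana} now shows that $X_t$ is projective.
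\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A.~Abasheva and V.~Rogov, \emph{Shafarevich--Tate groups of holomorphic Lagrangian fibrations}, arXiv:2112.10921.

\bibitem{Bar75} D.~Barlet, \emph{Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie}, in Fonctions de plusieurs variables complexes II, Lecture Notes in Math. 482, Springer, 1975, 1--158.

\bibitem{Bar80} D.~Barlet, \emph{Majoration du volume des fibres g\'en\'eriques et forme g\'eom\'etrique du th\'eor\`eme d'aplatissement}, in S\'eminaire Lelong--Skoda 1978/79, Lecture Notes in Math. 822, Springer, 1980, 1--17.

\bibitem{BH} T.~Bloom and M.~Herrera, \emph{De Rham cohomology of an analytic space}, Invent. Math. 7 (1969), 275--296.

\bibitem{Bro} R.~Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. 235 (1978), 213--219.

\bibitem{Cam} F.~Campana, \emph{Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact}, Invent. Math. 63 (1981), 187--223.

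\bibitem{Cla} B.~Claudon, \emph{Smooth family of tori and linear K\"ahler groups}, Ann. Fac. Sci. Toulouse Math. (6) 27 (2018), 477--496.

\bibitem{CHL} B.~Claudon, A.~H\"oring and H.-Y.~Lin, \emph{The fundamental group of compact K\"ahler threefolds}, Geom. Topol. 23 (2019), 3233--3271.

\bibitem{HW} C.~Hacon and P.~Wang, \emph{Algebraic approximation of minimal models of K\"ahler varieties}, arXiv:2612.29544.

\bibitem{Her} M.~Herrera, \emph{Integration on a semianalytic set}, Bull. Soc. Math. France 94 (1966), 141--180.

\bibitem{Kod} K.~Kodaira, \emph{On compact analytic surfaces II, III}, Ann. of Math. 77 (1963), 563--626, and 78 (1963), 1--40.

\bibitem{KS} K.~Kodaira and D.~C.~Spencer, \emph{On deformations of complex analytic structures III. Stability theorems for complex structures}, Ann. of Math. 71 (1960), 43--76.

\bibitem{Lin} H.-Y.~Lin, \emph{Algebraic approximations of compact K\"ahler manifolds of algebraic codimension 1}, Duke Math. J. 169 (2020), 2767--2826. Numbering refers to arXiv:1809.03344.

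\bibitem{Lin3} H.-Y.~Lin, \emph{Algebraic approximations of compact K\"ahler threefolds}, arXiv:1710.01083.

\bibitem{Loj} S.~{\L}ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa (3) 18 (1964), 449--474.

\bibitem{Moi} B.~G.~Moishezon, \emph{On $n$-dimensional compact varieties with $n$ algebraically independent meromorphic functions I--III}, Amer. Math. Soc. Transl. (2) 63 (1967), 51--177.

\bibitem{NN} A.~Newlander and L.~Nirenberg, \emph{Complex analytic coordinates in almost complex manifolds}, Ann. of Math. 65 (1957), 391--404.

\bibitem{Ueno} K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

\bibitem{Ver} M.~Verbitsky, \emph{Degenerate twistor spaces for hyperk\"ahler manifolds}, arXiv:1311.5073.

\bibitem{Voi} C.~Voisin, \emph{On the homotopy types of compact K\"ahler and complex projective manifolds}, Invent. Math. 157 (2004), 329--343.

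\end{thebibliography}

\end{document}
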